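\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Large closed shells fragment like flat plates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations of spherical networks of breakable springs have led to the view that closed shells form their own universality class of fragmentation, with a transition that is abrupt under pressure and continuous under impact. We analyze the equations of motion of such networks rigorously. For materials with a continuous, arbitrarily weak scatter of their parameters, we prove that at any fixed strain rate a large closed shell has the same final fragment mass distribution as a flat plate that is free to move out of its plane. The proof rests on an inequality that holds for every realization of the disorder. For shells it bounds the mass fraction in fragments heavier than $m$ by a multiple of $(\ln m)^2/m$, independently of the system size. We also solve the model with Voronoi-weighted springs on an arbitrary tessellation, where both transitions turn out to be abrupt. The value of the mass exponent is not determined.
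\end{abstract}

\maketitle

When a fuel tank, a pressure vessel or a spent rocket stage bursts, the hazard it creates is set by the number and size of the pieces. Such events can seldom be reproduced at full scale, so their outcome has to be inferred from small specimens and computer models. One therefore needs to know which features of the debris depend on the closed, curved shape of the wall, and which depend only on its material and on the rate at which it is stretched.

The fragment masses of brittle solids commonly follow a power law $F(m)\sim m^{-\tau}$ below some cut-off \cite{turcotte,oddershede,review}. For shells, Wittel, Kun, Herrmann and Kr\"oplin measured $\tau=1.35\pm0.02$ on eggs and simulated a spherical spring network \cite{wittel,wittel2}. They attributed the power law to a transition between a damaged and a fragmented state, abrupt for explosion and continuous for impact, and concluded that closed shells define a new universality class. Later work related the shape of the pieces to the cracking mechanism \cite{shapes}, and Linna {\it et al.} found numerically that out-of-plane motion lowers the exponent of a two-dimensional object \cite{linna}. Analytical theories estimate typical sizes from release waves or energy balance \cite{mott,grady,wittel2}. They obtain exponents from assumed rules for the branching and merging of cracks \cite{astrom,dhar} or from a principle of maximal randomness \cite{villermaux}. The role of strain rate and system size has been examined by simulation \cite{holian,levy,timar,clemmer}. To our knowledge, neither an upper bound on the final fragment masses nor a comparison of bodies of different shape has been proved for the dynamics itself.

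In this letter we prove both. We first show by an exact solution that the impact transition need not be continuous. We then bound the fragment masses for arbitrary disorder, through the full nonlinear motion in three dimensions. Finally, we use the bound to show that in the thermodynamic limit at fixed strain rate the final mass distribution is determined by the local structure of the material alone. In this limit closed shells have no universality class of their own.

We take the spring model of Refs.\ \cite{wittel,wittel2}, without damping. There are $N$ nodes of masses $m_i$ and total mass $M$, which start at points $X_i$ of a sphere of radius $R$ and volume $V_o$ centered at the origin. A spring $b$ of rest length $\ell_b$ carries the tension $\kappa_b\varepsilon_b$ at strain $\varepsilon_b$, and it is removed for good when $\varepsilon_b$ reaches a threshold $\varepsilon_b^*$. Near zero length Hooke's law is rounded off, so that the force is a smooth function of the bond vector and remains repulsive. Fragments are the connected components of the surviving network. They can only split, so there is a well-defined final state. With $F_i$ the sum of the spring forces on node $i$, the motion is given by
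\begin{equation}
m_i\ddot x_i=F_i+k(t)\,m_ix_i ,
\label{eom}
\end{equation}
with $x_i(0)=X_i$ and $\dot x_i(0)=H_oX_i$, where $H_o$ is the initial strain rate. We write $\|z\|^2=\sum_i m_i|z_i|^2/M$.

Two loadings are considered. (i) {\it Impact} means $k=0$, with imparted energy $E_o=MR^2H_o^2/2$, as in Ref.\ \cite{wittel}. (ii) For a {\it pressure pulse}, $H_o=0$ and a constant pressure $P_o$ does work on the volume $V_or^3$, where $r=\|x\|/R$. This gives $k=k_or$ with $k_o=3P_oV_o/(MR^2)$. The pulse ends when $r$ reaches a prescribed value $r_1>1$, and afterwards $k=0$. The imparted energy is $P_o\Delta V$ as in Ref.\ \cite{wittel}, but our force is radial instead of following the local normals. Since the imparted energy cannot be negative, $r\ge1$ and $k\ge k_o$ during the pulse.

We begin with the order of the transition. Place the nodes arbitrarily, though not all in one hemisphere, and join Delaunay neighbors by springs. The tangent planes at the nodes bound a polyhedron whose faces are the Voronoi polygons. Let $A_i$ be the area of face $i$, $s_{ij}$ the length of the edge it shares with face $j$, and $2\psi_{ij}$ the angle between $X_i$ and $X_j$. We choose
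\begin{equation}
m_i=\mu A_i,\qquad \kappa_{ij}=Ys_{ij}/\cos\psi_{ij},
\label{voronoi}
\end{equation}
where $\mu$ is the mass per area and $Y$ the Young modulus times the thickness. The cosine tends to one on a fine mesh.

Within face $i$, the edge $ij$ has an outward normal $e_{ij}$ and lies at distance $R\tan\psi_{ij}$ from $X_i$. Hence $\sum_js_{ij}e_{ij}=0$ and $\sum_js_{ij}R\tan\psi_{ij}=2A_i$. The spring points along $e_{ij}\cos\psi_{ij}-(X_i/R)\sin\psi_{ij}$. In the uniformly dilated state $x_i=(1+\varepsilon)X_i$ we therefore have
\begin{equation}
F_i=-\frac{2Y}{\mu R^2}\,\varepsilon\,m_iX_i .
\end{equation}
This geometric identity is known for planar networks \cite{christ,bolander} and for polyhedra \cite{lovasz}. It implies that under both loadings the shell stays exactly spherical until a spring breaks, however irregular the tessellation. Its elastic energy is $YA\varepsilon^2$, where $A=M/\mu$.

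Let $\varepsilon_c<\sqrt3$ be the smallest threshold, and let $r_1\ge1+\varepsilon_c$. By energy conservation the strain $\varepsilon_c$ is reached above, and never below, the loads
\begin{equation}
E_c=YA\varepsilon_c^2,\qquad
P_c=\frac{E_c}{V_o[(1+\varepsilon_c)^3-1]} .
\label{crit}
\end{equation}
For $P_c$ we used that $\varepsilon^2/[(1+\varepsilon)^3-1]$ increases for $\varepsilon<\sqrt3$. The same balance appears as an estimate in Ref.\ \cite{wittel2}.

If all thresholds are equal, as in Ref.\ \cite{wittel}, all springs fail at once. The mass $M_{max}$ of the largest fragment then jumps from $M$ to the mass of one node, {\it under impact as well as under pressure}. For arbitrary thresholds, a pulse that ends at the first breaking leaves the shell in the same state as an impact with $E_o=P_oV_o[(1+\varepsilon_c)^3-1]$, so the two loadings produce identical fragments. This solution depends on the choice (\ref{voronoi}). Reference \cite{wittel} does not specify its cross-sections, and its simulations evidently behave differently. The solution does show that neither a random tessellation nor the analogy with strain-controlled fracture suffices to make the impact transition continuous.

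We now allow arbitrary masses, springs and thresholds. Without springs the nodes would follow $x_i=\lambda(t)X_i$, where $\ddot\lambda=k\lambda$, $\lambda(0)=1$ and $\dot\lambda(0)=H_o$. Here $k(t)$ is the function realized along the actual motion. The strength of the network enters only through
\begin{equation}
W=\sum_b\kappa_b\ell_b\,\varepsilon_b^*(1+\varepsilon_b^*),\qquad u^2=W/M .
\end{equation}
We claim that at all times
\begin{equation}
\Big\|\frac{x(t)}{\lambda(t)}-X\Big\|\le u\,\theta(t),\qquad
\theta(t)=\int_0^t\frac{dt'}{\lambda(t')} .
\label{horizon}
\end{equation}

To prove this, put $H=\dot\lambda/\lambda$ and $p_i=\dot x_i-Hx_i$. Since $\dot H=k-H^2$, Eq.\ (\ref{eom}) becomes $\dot p_i=F_i/m_i-Hp_i$. Let $K=M\|p\|^2/2$ and let $U\ge0$ be the elastic energy. Between breakings,
\begin{equation}
\frac{d}{dt}(K+U)=-2HK-H\sum_iF_i\cdot x_i ,
\label{balance}
\end{equation}
and at a breaking $U$ drops. This is the analog of the energy equation of an expanding universe \cite{layzer}. The virial $-\sum_iF_i\cdot x_i$ is the sum of tension times length over the intact springs, so it is at most $W$. Initially $K+U=0$, and integration gives $\int_0^tH\|p\|^2dt'\le u^2\ln\lambda$. The Cauchy--Schwarz inequality then yields
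\begin{equation}
\int_0^tH\|p\|\,dt'\le u\ln\lambda=u\int_0^tH\,dt'
\label{cs}
\end{equation}
for every $t$. Because $k\ge0$, the weight $1/\dot\lambda$ is nonincreasing, so it is a positive superposition of indicator functions of intervals starting at zero. It may therefore be inserted into both integrals of Eq.\ (\ref{cs}), which gives $\int_0^t\|p\|\lambda^{-1}dt'\le u\theta$. As $d(x/\lambda)/dt=p/\lambda$, Eq.\ (\ref{horizon}) follows.

For both loadings,
\begin{equation}
u\theta\le\xi\,(c_1+c_2\ln\lambda),
\label{xi}
\end{equation}
with a length $\xi$ set by the load. Under impact $\lambda=1+H_ot$, so $c_1=0$, $c_2=1$ and
\[
\xi=u/H_o=R\sqrt{W/(2E_o)} .
\]
This is the combination of strength, density and strain rate found in Mott's estimate \cite{mott}. Under pressure we set
\[
\xi=u/\sqrt{k_o}=R\sqrt{W/(3P_oV_o)} .
\]
During the pulse $\dot\lambda^2\ge k_o(\lambda^2-1)$, whence $u\theta\le\pi\xi/2$. By Eq.\ (\ref{horizon}) the pulse can end only when $\lambda\ge\lambda_1=r_1/[1+\pi\xi/(2R)]$, and afterwards $\dot\lambda$ is constant. For pressures large enough that $\lambda_1>1$, Eq.\ (\ref{xi}) thus holds with $c_1=\pi/2$ and $c_2=(\lambda_1^2-1)^{-1/2}$.

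Equation (\ref{horizon}) limits the fragment masses because a fragment has bounded extent, so that its image under $x\mapsto x/\lambda$ shrinks to a point. Tile the sphere with cells of area fractions $m_i/M$, and let $a$ be the root mean square distance from a point to the node of its cell. This is of the order of the mesh size. Among regions of area fraction $\phi$, a cap has its centroid farthest from the center, at distance $R(1-\phi)$. The mean square distance of any such region from any point is therefore at least $R^2[1-(1-\phi)^2]\ge R^2\phi$.

Consider disjoint groups $S$ of nodes, with mass fractions $\phi_S$, each of which lies at time $t$ in a ball of radius $D$. The triangle inequality gives $R(\sum_S\phi_S^2)^{1/2}\le a+u\theta+D/\lambda$. At the time when $\lambda=1+D/\xi$ this implies
\begin{gather}
\sum_S\phi_S^2\le\rho(D)^2/R^2,\label{master}\\
\rho(D)=a+\xi\,[1+c_1+c_2\ln(1+D/\xi)] .\nonumber
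\end{gather}

First take the groups to be the fragments, with $D=\Lambda=\sum_b\ell_b(1+\varepsilon_b^*)$. Later breakings only lower the sum. The mass-weighted average fragment mass $\overline M$ is at most $M\sum_S\phi_S^2$, whether or not the largest fragment is left out. In the final state, then,
\begin{equation}
\Big(\frac{M_{max}}{M}\Big)^2\le\frac{\rho(\Lambda)^2}{R^2},\qquad
\frac{\overline M}{M}\le\frac{\rho(\Lambda)^2}{R^2}.
\label{average}
\end{equation}
As long as $\xi$ exceeds the mesh size, the right-hand sides are of order $(W/E_o)\ln^2N$ at most, and similarly for pressure. This establishes the fragmented state for every realization of the disorder. It also shows that the fitted law $\overline M/M\sim(E_o-E_c)^{-0.8}$ \cite{wittel} cannot continue to large loads with an amplitude independent of $N$.

The system size can be eliminated altogether. Let $\Phi(m)$ be the fraction of the mass that ends in fragments of mass at least $m$. Put $n=\lceil m/\min_im_i\rceil$ and $d=\max_b\ell_b(1+\varepsilon_b^*)$, and look at the time when $\lambda=1+2nd/\xi$. In each fragment of mass at least $m$, pick a maximal set of centers whose mutual distances, counted in intact springs, exceed $2n$. Attach every node to its nearest center. Each resulting group lies within $2n$ springs of its center. It also contains everything within $n$ springs of the center, which is either the whole fragment or at least $n$ nodes, so its mass is at least $m$. Hence $\sum_S\phi_S^2\ge\Phi(m)\,m/M$, and Eq.\ (\ref{master}) gives
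\begin{equation}
\Phi(m)\le\frac{M}{R^2}\,\frac{\rho(2nd)^2}{m}.
\label{tail}
\end{equation}
Here $M/R^2$ is $4\pi$ times the mass per area. For a given material and strain rate, $\Phi(m)=O(m^{-1}\ln^2m)$ uniformly in $N$. At any nonzero strain rate this rules out both a giant fragment and an uncut power law with $\tau<3$. A critical point of percolation type can therefore lie only at zero strain rate.

Energy balance suggests smaller typical sizes at low rates \cite{grady}, but no bound valid for all networks can replace $\xi\propto1/H_o$ by a smaller power. To see this, divide the nodes into groups and join all pairs within each group, with $\kappa_{ij}\propto m_im_j\ell_{ij}$ and a common threshold $\varepsilon_c$. Each group dilates harmonically about its center of mass, at a frequency that we may choose just above $H_o/\varepsilon_c$. No spring ever breaks, while the mass-weighted mean square radius of the groups approaches $\xi^2\varepsilon_c/(1+\varepsilon_c)$.

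We turn to the mass distribution itself. A {\it body} is now a network with nominal positions $X_i$ anywhere in space and nominal rest lengths $|X_i-X_j|$. The nominal network may itself be random. We make three assumptions, with constants independent of $N$.

(A) Nodes keep a minimum distance, springs have a maximum length, stiffnesses are bounded, and masses and thresholds lie between positive bounds.

(B) Each mass, stiffness, rest length, threshold, initial position and initial velocity receives an independent random perturbation. Each type of perturbation has a fixed bounded density of small support, isotropic in the case of vectors. The support may be as narrow as we please, and it is narrow enough that (A) is preserved and no spring is broken at $t=0$.

(C) The load consists of a fixed $H_o\ge0$ and a prescribed, bounded, piecewise continuous $k(t)\ge0$, such that $\lambda$ is not constant. This covers impact and radial pulses of given time course.

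We say that two sequences of bodies are {\it made of the same material} if their local statistics agree in the sense of Ref.\ \cite{bs}. Explicitly, for every $L$ and $\delta>0$, a uniformly chosen node $o$ of one body can be paired with a uniformly chosen node $o'$ of the other so that the following holds with probability tending to one. Their neighborhoods of radius $L$ springs have the same graph and, after a rigid motion, nominal data that differ by at most $\delta$. An example is a growing disc of a homogeneous planar mesh, together with a sphere covered by ever larger and ever flatter patches of that mesh. Our main result is the following.

{\it Under (A)--(C), two sequences of bodies made of the same material have asymptotically the same final fragment mass distribution. More precisely, they can be coupled so that, with probability arbitrarily close to one for large $N$, the final fragments containing $o$ and $o'$ consist of corresponding nodes and have arbitrarily close masses.}

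That a large sphere is locally flat is not enough to prove this. Breaking is discontinuous, cracks can travel arbitrarily far, and a vibrating fragment may amplify any perturbation and split arbitrarily late. The proof has four steps. We write $w_i=x_i-\lambda X_i$, which obeys $m_i\ddot w_i=F_i+km_iw_i$. Only differences of the $X_i$ enter this equation. The forces are bounded, so $w_i$ and $\dot w_i$ are bounded on every finite time interval. Constants $C$ may change from line to line but never depend on $N$, $L$ or $\delta$.

(a) {\it Most fragments become small in a time independent of $N$.} Choose $t_1$ with $\dot\lambda(t_1)>0$. At that time $(K+U)/M$ and $\|x/\lambda-X\|$ are bounded. Integrating Eq.\ (\ref{balance}) from $t_1$ and using Cauchy--Schwarz gives $\int_{t_1}^tH\|p\|dt'\le C(1+\ln\lambda)$. Since $\dot\lambda\ge\dot\lambda(t_1)$, it follows that $\|x/\lambda-X\|\le C(1+\ln\lambda)$.

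Let $T$ be the time at which $\lambda=n$, for a large integer $n$. Divide the fragments with at least $n$ nodes into groups, as in the derivation of Eq.\ (\ref{tail}). By (A), the nominal positions of a group have mean square distance at least $n^{2/3}/C$ from any point. Its rescaled positions $x_i/\lambda$ lie in a ball of radius $2d$. By the triangle inequality, these fragments contain at most a fraction $Cn^{-2/3}\ln^2n$ of the nodes. We fix $n$ so that this fraction is as small as desired. From now on $C$ may depend on $n$ and $T$.

(b) {\it The state near $o$ at time $T$ depends continuously on the material near $o$.} Condition on the nominal networks and on $o,o'$, and use the same perturbations in the two aligned neighborhoods. For each set $\mathcal B$ of springs of the neighborhood, consider the dynamics in which these springs are unbreakable in both bodies. Their force law is continued beyond the largest threshold as a smooth bounded function with bounded derivatives. Let $\Delta_j(t)$ be the expectation of
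\[
\sup_{t'\le t}\big(|w_i-w_i'|+|\dot w_i-\dot w_i'|\big),
\]
maximized over $\mathcal B$ and over the nodes $i$ within $j$ springs of $o$.

A spring $b\notin\mathcal B$ is intact at time $t$ exactly when its threshold exceeds its largest strain up to $t$ in the dynamics with $\mathcal B\cup\{b\}$ unbreakable. That strain does not depend on the threshold of $b$, which has a bounded density. Hence, if $b$ touches one of the above nodes, the probability that it is intact in one body and broken in the other is at most $C[\delta+\Delta_{j+1}(t)]$. Forces are bounded and Lipschitz, so the same expression bounds the expected difference of the accelerations. For $j<L$ we obtain
\begin{equation}
\Delta_j(t)\le C\int_0^t[\delta+\Delta_{j+1}(t')]\,dt' .
\end{equation}
Iterating from $\Delta_L\le C$, as is done for anharmonic lattices \cite{lll}, gives
\begin{equation}
\Delta_j(T)\le\delta\,e^{CT}+C\,\frac{(CT)^{L-j}}{(L-j)!}.
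\label{stability}
\end{equation}
Take $\mathcal B$ empty, $L$ large and $\delta$ small. With probability close to one, the two bodies then have the same intact springs within distance $n$ of $o$ at time $T$, and nearly the same positions and velocities there. The breaking times, truncated at $T$, are close as well, since their expected difference is the time integral of the above probability.

(c) {\it The state near $o$ cannot concentrate on a set of small volume.} Let $Z$ list all $w_i(T)$, $\dot w_i(T)$, masses, stiffnesses and rest lengths, together with one further number for each spring. This number is the threshold if the spring is intact at $T$, and minus its breaking time otherwise. There are $O(N)$ variables, each confined to a fixed interval.

The random input of (B) can be recovered from $Z$. One integrates backward, reinserts each broken spring at its breaking time, and reads off its threshold as its strain at that moment. This map is Lipschitz on each of the finitely many regions with a given set and order of breakings. For fixed parameters and breaking times, the backward flow preserves phase volume. For fixed initial data, each recovered threshold depends only on its own breaking time and on earlier ones. The remaining Jacobian matrix is thus triangular, and its diagonal entries are, up to sign, the strain rates at breaking, which are bounded. The Jacobian is therefore at most $C^N$. The input has a density at most $C^N$, so the same is true of $Z$.

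Consequently the relative entropy of $Z$ with respect to the uniform product measure is at most $CN$. Let $Z_o$ be the block of variables belonging to the neighborhood of radius $n$ of $o$, and let $h_o$ be its relative entropy. Relative entropy with respect to a product measure is superadditive over disjoint blocks. By (A), the blocks can be sorted into a bounded number of families of mutually disjoint ones. The average of $h_o$ over $o$ is therefore at most $C$. For any set $G$ of normalized volume at most $v$, the entropy inequality states that
\begin{equation}
\mathrm{Prob}(Z_o\in G)\le\frac{h_o+\ln2}{\ln(1/v)} .
\label{entropy}
\end{equation}
This passage from a global entropy bound to local control is borrowed from the theory of hydrodynamic limits \cite{kipnis}. The argument applies to both bodies.

(d) {\it The agreement extends to infinite time.} Suppose that the fragment of $o$ has fewer than $n$ nodes at time $T$. It lies inside the block and no longer interacts with the rest of the body. Measure positions and velocities from $\lambda X_o$ and $\dot\lambda X_o$, which leaves Eq.\ (\ref{eom}) unchanged and turns $Z_o$ into a bounded translate $\tilde Z_o$. The final fragment of $o$ is then a measurable function $g(\tilde Z_o)$ with finitely many values. There is one such function for each of the finitely many possible graphs of the block.

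By Lusin's theorem, $g$ is continuous on a compact set whose complement has arbitrarily small volume. Having finitely many values, it takes the same value at any two points of this set that are closer than some $\delta'>0$. By Eq.\ (\ref{entropy}), averaged over the nodes, we can choose the set so that both $\tilde Z_o$ and $\tilde Z_{o'}$ lie in it with probability close to one. Rotations and translations do not affect this, as they preserve volume. Having fixed $\delta'$, we use (b) to choose $L$ and $\delta$ so that the two points are closer than $\delta'$ with probability close to one, and we then let $N\to\infty$. The two final fragments correspond, and their masses differ by at most $n\delta$. This completes the proof.

If the local statistics of the meshes converge, we may apply the result to two subsequences of shells. The final mass distribution then has a thermodynamic limit, and by (a) no mass is lost to infinite fragments. Applied to a sphere and a disc, the result shows that this limit is the distribution of a uniformly expanded flat plate. The whole distribution is the same, including its cut-off. Reference \cite{wittel} finds a scaling form $F(m)\sim m^{-\tau}f(m/\overline M)$ with one exponent throughout the fragmented state. If that exponent is universal, it survives when $N\to\infty$ is taken first and the strain rate is lowered afterwards. It must then also be the exponent of the plate.

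The plate in this comparison is slightly rough and moves in three dimensions. Step (b), however, needs only the scatter of the thresholds. A smooth shell with no other scatter therefore agrees locally, at every fixed time, even with a strictly two-dimensional network. Within the limit considered, a difference between shell exponents and planar exponents under the same loading can come only from out-of-plane motion, as proposed in Ref.\ \cite{linna}. It cannot come from closedness or curvature.

These results have definite limits. They do not give the value of $\tau$ or prove that a power law occurs, and they do not cover damping or a pressure that follows the local normals. At fixed strain rate $E_o/E_c$ grows in proportion to $N$, so the comparison concerns fragments much smaller than the shell. In the window $E_o\approx E_c$, where the pieces are comparable to the radius, the shape may well matter. Apart from the solvable case (\ref{voronoi}), the order of the transition there remains open.

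Steps (a)--(d) never use the dimension of the body, so they also establish the thermodynamic limit and its independence of shape for uniformly expanded bulk solids and thick walls. For shells they give a direct test. A rough flat sheet with the same springs, expanded at the same rate, must reproduce the fragment masses of a sufficiently large shell, and any discrepancy is a finite-size effect.

\end{document}
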